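# On the inertial manifold in reservoir computing: a sharp resolution threshold for recovering the Lyapunov spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi, Nakai, Saiki and Tsutsumi found numerically that a reservoir model returns the Lyapunov exponents of the Hénon map when its Jacobian is restricted to planes spanned by neighboring points of the attractor. This held even when a transversal exponent lay above the true negative one, and they attributed it to an inertial manifold. We prove that it is an effect of finite resolution, and we determine that resolution. Let $\varepsilon$ be the $C^1$ error of the readout, $\Lambda_M$ the smallest true exponent, and $\lambda_\perp\in(\Lambda_M,0)$ the largest transversal exponent. Put $a_*=|\Lambda_M|/(\lambda_\perp-\Lambda_M)$. For a smoothly synchronized, transversally stable model that reproduces the invariant measure, nondegenerate neighbors at distance $\varepsilon^a$ recover the whole true spectrum as $\varepsilon\to0$ whenever $0<a<a_*$. No hyperbolicity or spectral gap is needed, in any dimension. The threshold is sharp. For planar hyperbolic sets and almost every shape of the error, random neighbors give $(\Lambda_1,\Lambda_2)$ for $a<a_*$ and $(\Lambda_1,\lambda_\perp)$ for $a>a_*$. If the two exponents cross at a periodic orbit, no $C^1$ surface containing the reconstructed set carries the true exponents there.

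> A reservoir model has many more Lyapunov exponents than the system it imitates. One way to select the true ones is to look only in the directions in which the attractor extends. When the network has a slowly contracting direction of its own, these directions depend on the scale of observation. Above a certain length they belong to the target, and below it the network's direction takes over. This length is an explicit power of the training error.

## I. Introduction

Reservoir computing trains the readout of a recurrent network and feeds the output back, which gives an autonomous model of the target dynamics [2]. Such models can reproduce Lyapunov exponents [3], but one has to decide which of their many exponents belong to the target.

For an exact readout and a smooth embedding, the true exponents are those tangent to the embedded manifold [4–6]; see [7] for linear reservoirs. For trained readouts, the available guidance is numerical and asks for a spectral gap. Hart [8] found that the conditional exponents of the reservoir should lie well below the smallest true exponent, a criterion also used in [9]. Oishi et al. [10] design reservoirs with fast transversal modes, the situation in which invariant manifolds persist [11].

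Kobayashi et al. [1] studied the Hénon map without this gap. They estimated tangent planes from neighboring points and recovered both true exponents on these planes, even after a transversal exponent had crossed the negative one. They concluded that a two-dimensional inertial manifold carries the true dynamics.

Without a gap, however, invariant graphs are typically rough [12–14]. Tanzi and Young [15] proved a result of this kind for perturbations with feedback. The Hölder exponent is a ratio of Lyapunov exponents [13], and the detection of rough synchrony is discussed in [16]. These works do not determine what the restricted calculation of [1] returns.

In this study, we answer that question for models with nonzero error. Theorem 1 proves recovery of the whole spectrum down to the scale $\varepsilon^{a_*}$. Theorem 2 shows that, for randomly sampled neighbors, the output changes at exactly this scale. Theorem 3 shows that the calculation can succeed although no surface carries the true exponents. All results are analytical.

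## II. Reservoir computing

### A. General setting

The target is a $C^2$ diffeomorphism $\Phi$ of $\mathbb R^M$ with a compact set $K=\Phi(K)$. We write $x_t=\Phi^t x$. An input $u(t)$ drives the reservoir state $r\in\mathbb R^N$ through $r(t+1)=F(r(t),u(t))$. The network of [1] is
$$F(r,u)=(1-\alpha)r+\alpha\tanh(Ar+W_{\rm in}u+w_0),$$
where $A$ has spectral radius $\rho$. We allow any $C^2$ map $F$.

A predictor $P(r,u)$ estimates the next input, and the autonomous model is
$$G(u,r)=\big(P(r,u),F(r,u)\big).\tag{1}$$
A linear readout corresponds to $P=W_{\rm out}F$. In that case $G$ maps into the subspace $u=W_{\rm out}r$, on which it is the model of [1].

### B. Setting for this paper

**(H1) Smooth synchronization.** There is a $C^2$ map $h$ with $h(\Phi x)=F(h(x),x)$ for $x$ near $K$. We denote its graph by $\Sigma$.

This holds when the reservoir contracts fast enough compared with $\Phi^{-1}$ [17].

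**(H2) Small error.** There is a $C^2$ predictor $P_0$ with $P_0(h(x),x)=\Phi(x)$ near $K$. The trained predictors satisfy $\|P_\varepsilon-P_0\|_{C^1}\le C_0\varepsilon$ near $\Sigma$.

The training residual is $e_\varepsilon(x)=P_\varepsilon(h(x),x)-\Phi(x)$. Any $C^2$ predictor $P$ with residual $e$ has this form: take $P_0(r,u)=P(r,u)-e(u)$, so that $\varepsilon$ is the $C^1$ size of $e$. In limit statements, $F$ and $P_0$ are fixed and $\varepsilon\to0$.

Let $G_\varepsilon$ be the model with predictor $P_\varepsilon$. In the coordinates $(u,z)$ with $z=r-h(u)$, we have $G_0(x,0)=(\Phi x,0)$ and
$$DG_0(x,0)=\begin{pmatrix}D\Phi(x)&\partial_rP_0\\0&Q(x)\end{pmatrix},\qquad Q(x)=\partial_rF-Dh(\Phi x)\,\partial_rP_0.\tag{2}$$
The partial derivatives are taken at $(h(x),x)$. Put $Q^{(n)}(x)=Q(x_{n-1})\cdots Q(x)$.

**(H3) Transversal stability.** For some $k$, $\|Q^{(k)}\|\le1/4$ on $K$.

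We assume (H1)–(H3) throughout. Let $\mu$ be an ergodic measure on $K$ with exponents $\Lambda_1\ge\dots\ge\Lambda_M$. Let $\lambda_\perp<0$ be the top exponent of $Q$, and let $\chi$ be the top conditional exponent, that of $\partial_rF$. By (2), the spectrum of $G_0$ is the union of the spectra of $D\Phi$ and $Q$. For a linear readout $Q=(I-Dh(\Phi x)W_{\rm out})\partial_rF$, so training can move $\lambda_\perp$ above $\chi$. Define
$$\gamma=\begin{cases}\lambda_\perp/\Lambda_M&\text{if }\lambda_\perp>\Lambda_M,\\1&\text{otherwise,}\end{cases}\qquad a_*=\frac1{1-\gamma}\in(1,\infty].\tag{3}$$

Let $\Omega_\varepsilon=G_\varepsilon(\Omega_\varepsilon)$ be a compact set in a small fixed neighborhood of $K\times\{0\}$. Below, $C$ and $c$ are positive constants independent of $\varepsilon$ and of time. By (H3), orbits in $\Omega_\varepsilon$ satisfy $|z_{t+k}|\le|z_t|/2+C\varepsilon$. Every point has a bounded backward orbit, so
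$$|z_t|\le C\varepsilon,\qquad u_{t+1}=\Phi(u_t)+O(\varepsilon).\tag{4}$$

A *secant* is the difference $\Delta=(\xi,\zeta)$ of two points of $\Omega_\varepsilon$. Its lengths in the coordinates $(u,z)$ and $(u,r)$ are comparable. The lower left block in (2) vanishes at all points $(u,0)$ with $u$ near $K$. The mean value theorem and (4) therefore give, for two orbits with $|\xi_t|\le c$,
$$\begin{aligned}|\xi_{t+1}-D\Phi(u_t)\xi_t|&\le C\big[(\varepsilon+|\xi_t|)|\xi_t|+|\zeta_t|\big],\\|\zeta_{t+1}-Q(u_t)\zeta_t|&\le C\big[(\varepsilon+|\xi_t|)|\zeta_t|+\varepsilon|\xi_t|\big].\end{aligned}\tag{5}$$

## III. Reservoir computing for the Hénon dynamics

The classical map $\Phi(u^1,u^2)=(1-1.4(u^1)^2+u^2,\ 0.3u^1)$ has a fixed point near $(0.631,0.189)$ with multipliers approximately $-1.924$ and $0.156$. It has a transversal homoclinic point [18], so this fixed point lies in a horseshoe.

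The crossing $\lambda_\perp>\Lambda_2$ can occur with a single neuron. Take $F(r,u)=\tanh(u^1+1)$, for which $h(u)=\tanh(u^2/0.3+1)$ and $\chi=-\infty$. For $0.3<c_\perp<1$, put
$$P_0(r,u)=\Phi(u)-\big(0,\ 0.3\,c_\perp\cosh^2(u^1+1)\big)\,(r-h(u)).$$
Formula (2) gives $Q\equiv c_\perp$. Since $\Lambda_1+\Lambda_2=\log0.3$, every measure with $\Lambda_1>0$ has $\Lambda_2<\lambda_\perp=\log c_\perp<0$. For $c_\perp=1/2$ and the value $\Lambda_2\approx-1.623$ quoted in [1], formula (3) gives $a_*\approx1.75$.

Families $P_\varepsilon=P_0+\varepsilon v(u)+o(\varepsilon)$ can be realized with linear readouts, here and for any $F$ with $\alpha=1$. Append $\tanh$ neurons that receive $(r,u)$ and feed only the readout. The spectral radius is unchanged. Linear combinations of such neurons are dense in $C^1$ on compact sets [19], so they approximate $P_0+\varepsilon v$ within $\varepsilon^2$. Distances are then measured in the variables $(u,r)$.

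## IV. Geometric structure of reservoir space: secants at finite resolution

Two orbits that approach each other for $n$ steps are separated by about $e^{\Lambda_Mn}$ in the most contracted direction of $\Sigma$, and by about $\varepsilon e^{\lambda_\perp n}$ across $\Sigma$. These lengths agree at the value $\varepsilon^{a_*}$. This section makes the comparison rigorous.

### A. Flatness of the attractor

The first estimate involves no limit and applies to a single trained model.

**Proposition 1.** *Fix $0<b_1\le b_2$ and $\delta>0$. Suppose that a backward orbit in $\Omega_\varepsilon$ satisfies, for some $H\ge1$ and all $-n\le s\le t\le0$,*
$$\begin{aligned}\|Q(u_{t-1})\cdots Q(u_s)\|&\le He^{-(b_1+\delta)(t-s)},\\\|(D\Phi(u_{t-1})\cdots D\Phi(u_s))^{-1}\|&\le He^{(b_2-\delta)(t-s)}.\end{aligned}\tag{6}$$
*Then every secant from $(u_0,z_0)$ of length $l\in[e^{-b_2n},1]$ satisfies $|\zeta_0|\le CH^3\varepsilon l^{b_1/b_2}$.*

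*Proof.* We may take $n=\lceil b_2^{-1}\log(1/l)\rceil$. Put $\theta=\varepsilon l^{b_1/b_2-1}\ge\varepsilon$ and $\varrho=c_1/H$, where $c_1\gg c_2$ are small constants. If $H^3\theta\ge c_2$, the claim follows from $|\zeta_0|\le l$. If $l>\varrho$, it follows from $|\zeta_0|\le C\varepsilon$. We exclude these cases, so that $\varepsilon\ll\varrho$.

Choose a backward orbit of the other endpoint. Let $k\le n$ be maximal such that $|\xi_t|\le\varrho$ on $[-k,0]$, and put
$$\hat\xi=\max_{-k\le t\le0}e^{b_2t}|\xi_t|,\qquad\hat\zeta=\max_{-k\le t\le0}e^{b_1t}|\zeta_t|.$$
Solve the first line of (5) backward from time $0$, and the second forward from time $-k$, where $|\zeta_{-k}|\le C\varepsilon$. By (6), summing geometric series of ratio $e^{-\delta}$ gives
$$\hat\xi\le Hl+CH(\varrho\hat\xi+\hat\zeta),\qquad\hat\zeta\le CH\big(\varepsilon e^{-b_1k}+\varrho\hat\zeta+\varepsilon e^{(b_2-b_1)k}\hat\xi\big).$$
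The terms containing $\varrho$ can be absorbed on the left. Since $\varepsilon e^{(b_2-b_1)k}\le C\theta$, we obtain
$$\hat\xi\le CH(l+\hat\zeta),\qquad\hat\zeta\le CH\theta\,(e^{-b_2k}+\hat\xi).$$

If $k=n$, then $e^{-b_2k}\le l$. If $k<n$, then $|\xi_{-k-1}|>\varrho$. By (4) and the Lipschitz continuity of $\Phi^{-1}$, this forces $|\xi_{-k}|\ge\varrho/C$, so $e^{-b_2k}\le CH\hat\xi$. In both cases
$$\hat\zeta\le CH^2\theta(l+\hat\xi)\le CH^3\theta(l+\hat\zeta).$$
Since $H^3\theta<c_2$, we conclude that $|\zeta_0|\le\hat\zeta\le CH^3\theta l$. ∎

**Proposition 2.** *Let $\nu_\varepsilon$ be invariant probability measures on $\Omega_\varepsilon$ whose $u$-marginals converge weakly to $\mu$. Fix $a',\eta>0$. For $X$ in a set of $\nu_\varepsilon$-measure tending to one, every secant from $X$ of length $l\in[\varepsilon^{a'},1]$ satisfies*
$$|\zeta|\le\varepsilon^{1-\eta}l^\gamma.\tag{7}$$

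*Proof.* Choose $0<b_1\le b_2$ and $\delta>0$ with $b_1+\delta<-\lambda_\perp$, $b_2-\delta>-\Lambda_M$ and $a'(\gamma-b_1/b_2)<\eta/4$. By Proposition 1, it suffices to prove (6) with probability tending to one, for $H=\varepsilon^{-\eta/5}$ and $n=\lceil a'b_2^{-1}\log(1/\varepsilon)\rceil$.

Take a stationary bi-infinite orbit with marginal $\nu_\varepsilon$. For a block length $k$, put
$$f_j=\Big(k^{-1}\log\|Q(u_{j+k-1})\cdots Q(u_j)\|+b_1+\delta\Big)^+.$$
Cut a product into blocks of length $k$ and average over the $k$ possible offsets. This gives the first line of (6) with $\log H$ replaced by $C_k+\sum_{j=-n}^{-1}f_j$.

By (4) and weak convergence,
$$\mathbb Ef_j\to\int\big(k^{-1}\log\|Q^{(k)}\|+b_1+\delta\big)^+d\mu\qquad(\varepsilon\to0).$$
This integral tends to zero as $k\to\infty$, by the subadditive ergodic theorem and bounded convergence. Since $n=O(\log(1/\varepsilon))$, Markov's inequality makes the limiting probability of $C_k+\sum f_j>\log H$ arbitrarily small. The same argument applies to the inverse products, whose growth rate is $-\Lambda_M$. ∎

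### B. Stable secants

For the converse we add one hypothesis.

**(H4)** We have $M=2$, and $\mu$ is supported on an infinite, transitive, locally maximal hyperbolic set $\Gamma\subset K$. The exponents satisfy $\max(\Lambda_2,\chi)<\lambda_\perp$. The normalized residual $e_\varepsilon/\varepsilon$ converges uniformly near $K$ to a $C^1$ function $v$, which we call the *shape* of the error.

In this subsection we write $\lambda=\lambda_\perp$ and $\Lambda=\Lambda_2$.

**Continuation of $\Gamma$.** By (2), the operator $Y\mapsto Y\circ\Phi-DG_0Y$ is invertible on continuous maps from $\Gamma$ to $\mathbb R^{2+N}$. The contraction principle gives a continuous map $\pi_\varepsilon$ with $G_\varepsilon\circ\pi_\varepsilon=\pi_\varepsilon\circ\Phi$ and
$$\pi_\varepsilon(x)=\big(x+O(\varepsilon),\ \varepsilon Z(x)+o(\varepsilon)\big).$$
Here $Z$ is the bounded solution of
$$Z(\Phi x)=Q(x)Z(x)+g(x),\qquad g(x)=-Dh(\Phi x)v(x).\tag{8}$$
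We take $\Omega_\varepsilon=\pi_\varepsilon(\Gamma)$ and $\nu_\varepsilon=(\pi_\varepsilon)_*\mu$.

For $x,y\in\Gamma$, put $\Delta_t=\pi_\varepsilon(y_t)-\pi_\varepsilon(x_t)$, and split $\xi_t=\xi_t^u+\xi_t^s$ along $E^u(x_t)\oplus E^s(x_t)$. Estimate (5) remains true with $x_t$ in place of $u_t$. The standard cone estimates near a hyperbolic set [20] give the following.

- If $y\in W^s_{\rm loc}(x)$, then $|\Delta_t|\le Ce^{-ct}$ and $|\xi_t^u|\le C(|\xi_t^s|+|\zeta_t|)$ for $t\ge0$.
- If $y\in W^u_{\rm loc}(x)$, then $|\Delta_{-t}|\le Ce^{-ct}$. The direction of $\Delta_{-t}$ approaches $E^u\times\{0\}$ uniformly as $\varepsilon\to0$ and $t\to\infty$.

Thus short stable and unstable secants lie in uniformly transverse cones. In the second case, for $\mu$-almost every $x$ and $y\ne x$, Birkhoff's theorem also gives
$$|\Delta_{-t}|=\varepsilon^{o(1)}e^{-\Lambda_1t}\qquad\text{uniformly for }0\le t\le C_1\log(1/\varepsilon),\tag{9}$$
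where $C_1$ is any constant.

**Pairs.** Code $\Gamma$ finite-to-one by a fine Markov partition [21], and lift $\mu$ to an ergodic measure on sequences. A *random stable pair* $(x,y)$ is obtained by drawing the symbols of index $\ge0$ and completing them with two conditionally independent pasts. Both points have law $\mu$, and $y\in W^s_{\rm loc}(x)$. Random unstable pairs are defined by reversing time. For positive entropy these conditional laws have no atoms, so $y\neq x$ almost surely.

We treat two cases together.

- **(R)** The entropy is positive and $(x,y)$ is a random stable pair. Statements then hold almost surely.
- **(P)** The measure $\mu$ is carried by the periodic orbit of $x$, and $y\ne x$ is a given point of $\Gamma\cap W^s_{\rm loc}(x)$.

In both cases $d_t:=|y_t-x_t|=e^{(\Lambda+o(1))t}$. In Lemmas 3 and 4, constants may depend on the pair.

**Lyapunov norms.** Choose $\lambda'\in[\Lambda,\lambda)$ above all exponents of $Q$ other than $\lambda$, and let $\delta>0$ be small. We use the multiplicative ergodic theorem with tempered estimates for possibly singular matrices [22]. It gives a splitting $\mathbb R^N=V(x)\oplus V'(x)$ independent of $\delta$. It also gives norms $\|\cdot\|_x$ on $\mathbb R^N$ and on $E^s(x)$, and numbers $H_t\ge1$, with these properties:

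- $|w|\le\|w\|_{x_t}\le H_t|w|$ and $H_{t\pm1}\le e^\delta H_t$. The norm is additive on $V\oplus V'$.
- $Q$ maps $V(x)$ onto $V(\Phi x)$, with stretching factors in $[e^{\lambda-\delta},e^{\lambda+\delta}]$.
- $Q$ maps $V'(x)$ into $V'(\Phi x)$, with norm at most $e^{\lambda'+\delta}$.
- $D\Phi$ stretches $E^s$ by a factor in $[e^{\Lambda-\delta},e^{\Lambda+\delta}]$.

For $t\ge0$, let $S_t:\mathbb R^N\to V(x)$ be the projection onto $V(x_t)$ along $V'(x_t)$, followed by the inverse of $Q^{(t)}(x)|_{V(x)}$. Then $S_t=S_{t+1}Q(x_t)$ and $\|S_t\|\le Ce^{(-\lambda+2\delta)t}$. Put
$$\zeta^0_t=Z(y_t)-Z(x_t),\qquad\mathcal M_{x,y}(v)=\lim_{t\to\infty}S_t\zeta_t^0.$$
This is an obstruction of Melnikov type, as in the theory of invariant graphs [12,14]. The error acts only through the two input channels, so we must show that it can excite the slow mode.

**Lemma 3.** *In cases (R) and (P), $\mathcal M_{x,y}$ is a nonzero continuous linear map on $C^1(\mathcal D,\mathbb R^2)$, where $\mathcal D$ is a closed disk containing $K$ in its interior.*

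*Proof. Step 1: a series for $\mathcal M_{x,y}$.* In the norms along the orbit of $x$, the matrix $Q(y_j)$ has norm at most $e^{\lambda+\delta}(1+CH_jd_j)$, and $\sum H_jd_j<\infty$. Hence
$$\|Q^{(n-t)}(y_t)\|\le CH_te^{(\lambda+\delta)(n-t)}\qquad(n\ge t\ge0).$$
Define $S_t^y=\lim_nS_nQ^{(n-t)}(y_t)$. The increments of this sequence are $S_{n+1}(Q(y_n)-Q(x_n))Q^{(n-t)}(y_t)$, of norm at most $Ce^{(\Lambda+4\delta)n-\lambda t}$. So the limit exists, $S^y_t=S^y_{t+1}Q(y_t)$, and
$$\|S_t^y-S_t\|\le Ce^{-ct}\qquad(t\ge0).\tag{10}$$

Extend $S_t$ and $S_t^y$ to $t<0$ by their recursions. By (H3), both decay exponentially as $t\to-\infty$. Equation (8) gives $S_nZ(x_n)=\sum_{t<n}S_{t+1}g(x_t)$, and likewise for $y$ with $S^y$. Together with (10), this yields
$$\mathcal M_{x,y}(v)=\sum_{t\in\mathbb Z}\big[S^y_{t+1}g(y_t)-S_{t+1}g(x_t)\big].\tag{11}$$
The term of index $t$ is at most $Ce^{-c|t|}\|v\|_\infty$ for $t<0$. For $t\ge0$ it is at most
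$$Ce^{-ct}\|v\|_\infty+Ce^{(\Lambda-\lambda+3\delta)t}\|v\|_{C^1}.\tag{12}$$
This proves existence and continuity.

*Step 2: the slow mode is reachable.* Suppose that $S^y_{t+1}Dh(y_{t+1})=0$ for all $t\ge0$. By (2), $S_t^y=S_{t+1}^y\,\partial_rF$ along the orbit of $y$. Iterate this up to time $n$ and let $n\to\infty$. Since $\chi<\lambda$, we get $S_t^y=0$ for all $t\ge0$. But $S_0=S_tQ^{(t)}(x)\ne0$ forces $\|S_t\|\to\infty$, which contradicts (10). Hence there are $\tau\ge0$ and $w\in\mathbb R^2$ with $S^y_{\tau+1}Dh(y_{\tau+1})w\ne0$.

*Step 3: slow recurrence.* We claim that
$$|y_t-y_\tau|\ge e^{-\delta t}\quad\text{for all large }t.\tag{13}$$
In case (P) this is immediate, since $y_t$ approaches a periodic orbit that does not contain $y_\tau$.

In case (R), take a fine grid of squares, which is a partition of positive entropy. Translate it so that the $s$-neighborhood of its edges has measure $O(s)$; almost every translation works. By the Borel–Cantelli lemma, $y_{\tau+j}$ stays at distance at least $c(j+1)^{-2}$ from the edges for all $j\ge0$. A violation of (13) at a large time $t$ would then repeat the first $\lfloor\delta't\rfloor$ symbols of the itinerary of $y_\tau$ after $t-\tau$ steps, for some small $\delta'>0$. This contradicts the Ornstein–Weiss theorem [23]: the recurrence time of the initial $n$-block is almost surely $e^{n(h_\mu+o(1))}$, where $h_\mu>0$ is the entropy.

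Since $d_t$ decays faster than $e^{-\delta t}$, we also have $|x_t-y_\tau|\ge e^{-\delta t}/2$ for large $t$. Moreover, $y$ is not periodic and does not lie on the orbit of $x$. In case (R), either event would make $x$ asymptotically periodic, which has probability zero.

*Step 4: a test function.* Let $v_s(u)=w\,\varphi((u-y_\tau)/s)$, where $\varphi$ is smooth, supported in the unit disk, and $\varphi(0)=1$. As $s\to0$, the term $t=\tau$ of (11) is eventually a nonzero constant, and each other term is eventually zero.

By Step 3, a term with large positive $t$ can be nonzero only if $s\ge e^{-\delta t}/2$. In that case $\|v_s\|_{C^1}\le Ce^{\delta t}$. So (12) gives a summable bound independent of $s$. By dominated convergence, $\mathcal M_{x,y}(v_s)\ne0$ for small $s$. ∎

We say that a property holds for *almost every $v$* if, for every $v_0\in C^1$, it holds for
$$v(u)=v_0(u)+w\tanh(k\cdot u+k_0)$$
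for Lebesgue almost every $(w,k,k_0)\in\mathbb R^5$. The contribution of one random neuron thus suffices. This is a form of prevalence [24].

The functions $w\tanh(k\cdot u+k_0)$ span a dense subspace of $C^1$ [19]. By Lemma 3, $\mathcal M_{x,y}(v)$ is a nonconstant real-analytic function of $(w,k,k_0)$, so its zero set is null. By Fubini's theorem, almost every $v$ satisfies $\mathcal M_{x,y}(v)\ne0$, almost surely in case (R) and for the given pair in case (P).

**Lemma 4.** *Suppose that $\mathcal M_{x,y}(v)\ne0$. For every $C_1$, uniformly for $0\le t\le C_1\log(1/\varepsilon)$,*
$$|\Delta_t|=\varepsilon^{o(1)}\max\big(e^{\Lambda t},\ \varepsilon e^{\lambda t}\big).\tag{14}$$
*In case (P), for every $\delta>0$ and small $\varepsilon$, all large $t$ and all $j\ge0$ satisfy*
$$C^{-1}e^{(\lambda-2\delta)j}\le|\Delta_{t+j}|/|\Delta_t|\le Ce^{(\lambda+2\delta)j}.\tag{15}$$

*Proof.* Let $p_t$ and $q_t$ be the Lyapunov norms of the $V$ and $V'$ components of $\zeta_t$, and let $s_t$ be that of $\xi^s_t$. For a constant $\vartheta$ that is small compared with $\delta$, consider the conditions
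$$H_t(\varepsilon+|\Delta_t|)\le\vartheta,\qquad q_t\le p_t,\qquad\varepsilon H_ts_t\le\vartheta p_t.\tag{16}$$
Under (16), estimate (5) and the stable cone condition give
$$\begin{gathered}e^{\lambda-2\delta}p_t\le p_{t+1}\le e^{\lambda+2\delta}p_t,\qquad q_{t+1}\le e^{\lambda'+2\delta}p_t,\\e^{\Lambda-2\delta}s_t-CH_tp_t\le s_{t+1}\le e^{\Lambda+2\delta}s_t+CH_tp_t.\end{gathered}\tag{17}$$
In particular $q_{t+1}\le p_{t+1}$, and
$$H_{t+1}\frac{s_{t+1}}{p_{t+1}}\le e^{\Lambda-\lambda+5\delta}H_t\frac{s_t}{p_t}+CH_t^2.\tag{18}$$
So the last two conditions of (16) pass from $t$ to $t+1$ as long as $\varepsilon H_t^2$ is small.

If $\delta C_1<1/4$, then $\varepsilon H_t^2\to0$ uniformly for $t\le C_1\log(1/\varepsilon)$. The first condition of (16) holds in this range once $t\ge t_0$, for a large $t_0$ independent of $\varepsilon$, because $H_t|\Delta_t|$ decays exponentially.

It remains to start the induction. For fixed $t$, we have $\zeta_t/\varepsilon\to\zeta_t^0$ and $\xi_t\to y_t-x_t$ as $\varepsilon\to0$. Since $\mathcal M_{x,y}(v)\ne0$, the $V$ component of $\zeta_t^0$ has norm at least $ce^{(\lambda-\delta)t}$ for large $t$. By (8), $\zeta^0_{t+1}=Q(x_t)\zeta_t^0+O(d_t)$, so the $V'$ component has norm at most $Ce^{(\lambda'+3\delta)t}$. Also $H_t^2d_t\le Ce^{(\Lambda+3\delta)t}$. Hence (16) holds at a large fixed time $t_0$ for all small $\varepsilon$, with $p_{t_0}\asymp\varepsilon$ and $s_{t_0}\asymp1$.

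Iterating (17) gives $p_t=\varepsilon^{O(\delta)}\varepsilon e^{\lambda t}$ and
$$\varepsilon^{C'\delta}e^{\Lambda t}-\varepsilon^{-C'\delta}\varepsilon e^{\lambda t}\le s_t\le\varepsilon^{-C'\delta}\big(e^{\Lambda t}+\varepsilon e^{\lambda t}\big),$$
where $C'$ depends only on $C_1$. We also have $(s_t+p_t)/(CH_t)\le|\Delta_t|\le C(s_t+p_t)$. Since $\delta$ is arbitrary, (14) follows for $t\ge t_0$. For $t<t_0$ it is immediate.

In case (P) the $H_t$ are bounded, so the induction continues for all $t\ge t_0$. By (18), $s_t\le Cp_t$ eventually. Then $|\Delta_t|\asymp p_t$, and (17) gives (15). ∎

### C. Distribution of neighboring points

Points of a small ball need not share a long itinerary, so Lemma 4 does not directly describe typical neighbors. We pass to them by decomposing the measure along stable and unstable leaves. Related decompositions are used in [25,26].

Assume (H4) and positive entropy, and let $v$ be such that $\mathcal M_{x,y}(v)\neq0$ almost surely. Fix $a>0$ and put $\ell=\varepsilon^a$. Draw $X$ from $\nu_\varepsilon$. Then draw $X_1,X_2$ independently from $\nu_\varepsilon$ conditioned on the ball $B(X,\ell)$. Balls and lines refer to the coordinates $(u,r)$.

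**Lemma 5.** *Let either $m=0$, or $a>a_*$ and $m=\lfloor\kappa\log(1/\varepsilon)\rfloor$ with $\kappa>0$ small depending on $a$. For $\eta>0$, put*
$$\varrho_u=\varepsilon^\eta\ell e^{\Lambda_1m},\qquad\varrho_s=\varepsilon^\eta\ell e^{\lambda_\perp m}.$$
*With probability tending to one, $|G_\varepsilon^mX_1-G_\varepsilon^mX|>\varrho_u$, and $G^m_\varepsilon X_2$ is at distance more than $\varrho_s$ from the line through these two points.*

*Proof.* Partition space into cubes $R$ of diameter $\ell$, and choose any subsets $T_R\subset R$. Let $X',X''$ have law $\nu_\varepsilon$ and be conditionally independent given some of the symbols. We first show that
$$\sum_R\nu_\varepsilon(T_R)\le\Pr(|X'-X''|>\ell)+C\Pr(X',X''\in T_R\text{ for some }R)^{1/2}.\tag{19}$$
For each conditional law, some ball of radius $\ell$ contains all its mass except at most the conditional probability of $|X'-X''|>\ell$. That ball meets boundedly many cubes. Apply the Cauchy–Schwarz inequality to these cubes, then average using Jensen's inequality. This proves (19).

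We use two conditionings. Choose integers $n$ and $n'$ with
$$\max(e^{\Lambda_2n},\varepsilon e^{\lambda_\perp n})\asymp\varepsilon^{\eta/2}\ell\asymp e^{-\Lambda_1n'}.$$

First condition on the symbols of index $\ge-n$. Then $X',X''$ come from the $n$th iterate of a random stable pair. By (14), with probability tending to one,
$$|X'-X''|<\ell,\qquad|G_\varepsilon^mX'-G_\varepsilon^mX''|=\varepsilon^{-\eta/2+o(1)}\varrho_s.$$
For $m>0$ we used $a>a_*$, which makes the second entry of the maximum in (14) dominant from time $n$ onward.

Next condition on the symbols of index $\le n'$. For small $\kappa$ we have $n'-m\to\infty$. By (9), the same two statements hold with $\varrho_u$ in place of $\varrho_s$.

Let $w_1(R)$ be the supremum of $\nu_\varepsilon(R\cap G_\varepsilon^{-m}T)$ over balls $T$ of radius $\varrho_u$. Applying (19) with the second conditioning gives $\sum_Rw_1(R)\to0$.

Let $w_2(R)$ be the same supremum over $\varrho_s$-neighborhoods $T$ of lines. Choose a nearly maximizing line $L_R$ for each cube. For small $\kappa$, the diameter of $G_\varepsilon^m(R)$ tends to zero uniformly. Its stable and unstable secants therefore lie in two cones separated by a fixed angle, and $L_R$ makes an angle at least $c$ with one of them. Two points of $T$ whose difference lies in that cone are at distance at most $C\varrho_s$. Divide the cubes into two families accordingly, and apply (19) to each family with the corresponding conditioning. Since $\varrho_s\le\varrho_u$, this gives $\sum_Rw_2(R)\to0$.

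Finally, $B(X,\ell)$ contains the cube of $X$ and meets boundedly many others. The probability that either assertion fails is therefore at most
$$\sum_{R:\ \nu_\varepsilon(R)>0}\nu_\varepsilon(R)\sum_{R'\text{ near }R}\frac{w_1(R')+w_2(R')}{\nu_\varepsilon(R)}\le C\sum_{R'}\big(w_1(R')+w_2(R')\big)\to0.\qquad∎$$

## V. Lyapunov exponents on the estimated manifold

### A. Algorithm

Fix a resolution $\ell$ and a window length $m$.

1. At a point $X\in\Omega_\varepsilon$, choose neighbors $X_1,\dots,X_M\in\Omega_\varepsilon$ within distance $\ell$.
2. Let $\Pi$ be the span of the vectors $X_i-X$.
3. Return $\tilde\lambda_i=m^{-1}\log\sigma_i\big(DG_\varepsilon^m(X)|_\Pi\big)$, where $\sigma_1\ge\dots\ge\sigma_M$ denote singular values.

The neighbors are *$\eta$-admissible* if the vectors $X_i-X$ span a parallelepiped of volume at least $\varepsilon^\eta\ell^M$.

The estimated space is the span of secants, as in [1]. That paper measures growth by Gram–Schmidt iteration. Our theorems concern the singular-value version above.

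### B. Results

**Theorem 1 (recovery above the threshold).** *Assume (H1)–(H3). Let $\nu_\varepsilon$ be invariant probability measures on $\Omega_\varepsilon$ whose $u$-marginals converge weakly to $\mu$. Let $0<a<a_*$ and $\ell=\varepsilon^a$. There are $\eta,\kappa,C>0$ such that the following holds for $X=(u,r)$ in a set of $\nu_\varepsilon$-measure tending to one. For all $\eta$-admissible neighbors, all $1\le m\le\kappa\log(1/\varepsilon)$ and all $i\le M$,*
$$\big|\tilde\lambda_i-m^{-1}\log\sigma_i(D\Phi^m(u))\big|\le C/m.\tag{20}$$
*Consequently, for every $\delta>0$,*
$$\lim_{m\to\infty}\limsup_{\varepsilon\to0}\ \nu_\varepsilon\big\{X:\text{some admissible choice gives }\max_i|\tilde\lambda_i-\Lambda_i|>\delta\big\}=0.$$

*Proof.* Admissible secants have lengths in $[\varepsilon^\eta\ell,\ell]$. By Proposition 2 and Taylor's formula for $h$, each lies within $C(\varepsilon^{1-\eta}\ell^\gamma+\ell^2)$ of the tangent space of $\Sigma$ over $u$. A unit vector of $\Pi$ is a combination of these secants with coefficients at most $\varepsilon^{-\eta}/\ell$. The angle between $\Pi$ and that tangent space is therefore at most
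$$C\varepsilon^{-\eta}\big(\varepsilon^{1-\eta}\ell^{\gamma-1}+\ell\big).\tag{21}$$
Since $a(1-\gamma)<1$, this is $O(\varepsilon^c)$ for some $c\in(0,1)$ when $\eta$ is small.

Work in the coordinates $(u,z)$. By (4), $DG_\varepsilon^m(X)=DG_0^m(u,0)+O(C^m\varepsilon)$ for small $\kappa$. By (2) and (21), the singular values of its restriction to $\Pi$ differ from those of $D\Phi^m(u)$ by $O(C^m\varepsilon^c)$. The latter are at least $C^{-m}$, so the relative error tends to zero if $\kappa$ is small. Returning to the coordinates $(u,r)$ changes singular values by a bounded factor. This proves (20).

For fixed $m$, the set where $\max_i|m^{-1}\log\sigma_i(D\Phi^m)-\Lambda_i|\ge\delta/2$ is closed. Its $\mu$-measure tends to zero as $m\to\infty$, by Oseledets' theorem. Weak convergence gives the last assertion. ∎

Theorem 1 does not assert that admissible neighbors exist. In the next theorem their existence is part of the proof.

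**Theorem 2 (sharp transition).** *Assume (H1)–(H4) and positive entropy. For almost every $v$ and every $a>0$ with $a\ne a_*$, the following holds for all sufficiently small $\kappa>0$. Draw $X$ from $\nu_\varepsilon$, and draw two independent neighbors from $\nu_\varepsilon$ conditioned on $B(X,\varepsilon^a)$. Put $m=\lfloor\kappa\log(1/\varepsilon)\rfloor$. Then, in probability as $\varepsilon\to0$,*
$$(\tilde\lambda_1,\tilde\lambda_2)\longrightarrow\begin{cases}(\Lambda_1,\Lambda_2)&\text{if }a<a_*,\\(\Lambda_1,\lambda_\perp)&\text{if }a>a_*,\end{cases}\qquad a_*=\frac{|\Lambda_2|}{\lambda_\perp-\Lambda_2}.$$

*Proof.* Write $X=\pi_\varepsilon(x)$ with $x$ distributed by $\mu$. By Lemma 5 with $m=0$, for every $\eta>0$ the neighbors are $\eta$-admissible with probability tending to one.

Suppose that $a<a_*$. Then (20) applies, and $D\Phi^m(u)=D\Phi^m(x)+O(C^m\varepsilon)$. For small $\kappa$, Oseledets' theorem gives the first limit.

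Suppose that $a>a_*$, so that $\ell<\varepsilon$. Put $J=DG_\varepsilon^m(X)$ and $w_i=X_i-X$. Then
$$G_\varepsilon^mX_i-G_\varepsilon^mX=Jw_i+O(C^m\varepsilon\ell).$$
Fix $\kappa$ small. For every sufficiently small $\eta$, Lemma 5 gives $|Jw_1|\ge\varrho_u/2$ and $|Jw_1\wedge Jw_2|\ge\varrho_u\varrho_s/2$ with probability tending to one. Since $|w_i|\le\ell$, the singular values of $J|_\Pi$ satisfy
$$\sigma_1\ge\tfrac12\varepsilon^\eta e^{\Lambda_1m},\qquad\sigma_1\sigma_2\ge\tfrac12\varepsilon^{2\eta}e^{(\Lambda_1+\lambda_\perp)m}.$$

On the other hand, $J$ differs from the derivative of $G_0^m$ at $(x,h(x))$ by $O(C^m\varepsilon)$. The two largest exponents of $G_0$ are $\Lambda_1$ and $\lambda_\perp$. Hence, in probability,
$$\sigma_1\le\|J\|\le e^{(\Lambda_1+o(1))m},\qquad\sigma_1\sigma_2\le\|{\wedge^2}J\|\le e^{(\Lambda_1+\lambda_\perp+o(1))m}.$$
Take logarithms, divide by $m$, and let $\eta\to0$. This gives the second limit. ∎

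The last result concerns a model with fixed error. The mechanism is the one known from [12,15]. Here the perturbation is confined to the readout, and we identify the exponent that the surface carries.

**Theorem 3 (no surface carries the true exponents).** *Assume (H1)–(H4), with $\mu$ carried by the periodic orbit of $x_*\in\Gamma$. For almost every $v$, every $\delta>0$ and all sufficiently small $\varepsilon>0$, the following holds. If a $C^1$ surface contains $\Omega_\varepsilon$, then the exponents of $DG_\varepsilon$ restricted to its tangent plane at $\pi_\varepsilon(x_*)$ are within $\delta$ of $(\Lambda_1,\lambda_\perp)$.*

*Proof.* Since $\Gamma$ is infinite, transitive and locally maximal, it contains points other than $x_*$ on both local invariant manifolds of $x_*$. Apply Lemma 4 to such a point on the stable manifold, with $\delta/3$ in place of $\delta$.

Along a subsequence of multiples of the period, $\Delta_t/|\Delta_t|$ converges to a vector $w^s$ tangent to the surface. By (15), $|DG_\varepsilon^jw^s|$ has an exponential rate within $\delta$ of $\lambda_\perp$. Unstable secants give a second tangent vector $w^u$, the unstable eigenvector, whose rate tends to $\Lambda_1$ as $\varepsilon\to0$.

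The images of $w^u$ and $w^s$ stay in uniformly transverse cones. So these vectors span the tangent plane, and the two singular values on it are comparable to their stretching factors. ∎

For the classical Hénon map, Theorem 3 applies at the fixed point of Section III. It requires that the spectral radius of $Q$ there exceed both the stable multiplier, about $0.156$, and the spectral radius of $\partial_rF$. For the example in that section, Theorem 2 applies to every ergodic measure of positive entropy on every horseshoe.

## VI. Concluding remarks

### A. Summary of results

Restricting the Jacobian to spaces spanned by neighbors recovers all exponents of the target at every resolution $\varepsilon^a$ with $0<a<a_*$. This holds in any dimension and without a gap between true and transversal exponents. For planar hyperbolic sets the range cannot be enlarged: at finer resolution, typical neighbors replace $\Lambda_2$ by $\lambda_\perp$.

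### B. Discussion

The results give a proof of the recovery observed in [1], under the stated hypotheses, and they change its interpretation. Successful recovery does not establish an inertial manifold. Theorems 2 and 3 apply simultaneously to the example of Section III, where the algorithm succeeds although no surface carries the true exponents at the fixed point.

Since $a_*>1$, the admissible range extends below the training error itself. Closer neighbors are nevertheless not always better. Up to arbitrarily small powers of $\varepsilon$, the angle bound (21) is smallest at $\ell=\varepsilon^{1/(2-\gamma)}$.

The theorems have the following limits. They require smooth synchronization, uniform transversal stability, and an error that is small in $C^1$ rather than only in mean square. Theorem 1 assumes convergence of the invariant measures, which we do not prove for the classical Hénon attractor. Sharpness is proved for uniformly hyperbolic sets in the plane and for almost every error shape, and we do not verify that the residual of a particular ridge regression has such a shape. The critical case $a=a_*$ and the number of samples needed to find neighbors are not treated.
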